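# Two-Loop Thermal Masses at Arbitrary $m/T$ and the MSSM with a Light Stop and Large Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract:** We compute the two-loop scalar mass parameters of the three-dimensional effective theory of a general gauge theory, with no expansion in the ratio of any heavy scalar or fermion mass to the temperature. For the MSSM with a light right-handed stop we obtain the Higgs and stop mass parameters explicitly, for any $m_Q/T$ and for mixing $\tilde A_t\sim m_Q$. The QCD, SU(2) and top Yukawa corrections are included. This determines the two-loop constants that were previously estimated, or computed only in a scalar model with small mixing. We also find that with mixing the left-handed squark doublet decouples as a power, $T^4/m_Q^2$, rather than exponentially, and we give the coefficient.

## 1 Introduction

Electroweak baryogenesis needs a strong first-order phase transition [1]. The thermodynamics of the transition is most reliably studied in a three-dimensional (3D) effective theory [2, 3]. The scalar masses of this theory run at two loops, so a two-loop calculation in 4D is needed to fix them. With a light stop there are two such masses. They determine the critical temperatures in the Higgs and stop directions, and hence whether the Universe first enters a colour-breaking phase [4], which in the MSSM it cannot leave [5].

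Losada [6] carried out this calculation with stop mixing, using the high-temperature expansion in the left-handed squark mass $m_Q$. For large $m_Q$ the two-loop terms were estimated, with the scales $\Lambda_{H_3},\Lambda_{U_3}$ taken from the unmixed case. Laine and Losada [7] removed the expansion for the Higgs mass parameter of a purely scalar model, assuming $\tilde A_t^2/m_Q^2\sim g^2$. They left open the inclusion of gauge fields, fermions, heavy gauginos and larger mixing. The lattice study at $m_h\simeq126$ GeV [8] again noted that a full two-loop reduction was lacking in its parameter range.

Two-loop thermal masses are now known for general theories [9], and three-loop ones for the Standard Model [10], but both results use the high-temperature expansion. Without that expansion, two-loop potentials have been studied in particular models [11, 12], and recently for scalar, Yukawa and Abelian theories [13, 14].

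Here we give the two-loop mass parameters for non-Abelian gauge theories with arbitrary heavy masses and trilinear couplings, and work out the case of ref. [6] in full. We use the matching method of refs. [2, 3], the reduction of two-loop graphs of Arnold and Espinosa [15], and the tensor notation of Martin [16]. The baryogenesis window of the MSSM itself [17] is excluded by LHC data [18], and our results do not reopen it. The general formula applies to other models as well.

Section 2 gives the mass parameters. Section 3 contains checks and the large-$m_Q$ behaviour, and we conclude in section 4. The sum-integrals are evaluated in appendix A, the two-loop graphs in appendix B, and the large-$m_Q$ expansion in appendix C.

## 2 Dimensional Reduction

We work in Landau gauge and the $\overline{\rm MS}$ scheme, with 4D scale $\mu$ and 3D scale $\mu_3$. We define

$$\ell=\frac1{16\pi^2},\quad L_b=2\ln\frac{\mu e^{\gamma_E}}{4\pi T},\quad L_f=L_b+4\ln2,\quad \mathcal L=\ln\frac{3T}{\mu_3}+c_0,$$

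where $c_0=\frac12[\ln\frac{8\pi}9+\zeta'(2)/\zeta(2)-2\gamma_E]\simeq-0.3487$.

The renormalized tadpole and sunset sum-integrals are $I_x=I(x)$ and $S(x,y,z)$. Their arguments are squared masses, and each line carries its own statistics. Both are given in appendix A.

### 2.1 First stage

We integrate out the non-zero Matsubara modes together with all modes of the heavy fields. Since the 3D theory reproduces the dependence on the light scale, the matching needs only the hard part of each graph. This is obtained by expanding the integrand in the light scalar masses [3]. For a light bosonic line of squared mass $z$,

$$I(z)\to I_0-zJ_0,\qquad S(x,y,z)\to S(x,y,0)-zS^\circ(x,y),\tag{1}$$

with $I_0=T^2/12$, $J_0=\ell L_b$, and $S^\circ$ given in eq. (A.5). Three light bosonic lines give

$$S_0=\ell T^2\left(\mathcal L+\tfrac14L_b\right).$$

#### 2.1.1 Mass terms in a general theory

Consider real scalars $\phi_k$ and Weyl fermions $\psi_I$ with

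$$\tfrac12x_k\phi_k^2+\tfrac16a_{klm}\phi_k\phi_l\phi_m+\tfrac1{24}\lambda_{klmn}\phi_k\phi_l\phi_m\phi_n+\tfrac12\left[(M^{IJ}+y^{IJk}\phi_k)\psi_I\psi_J+{\rm h.c.}\right].$$

The Hermitian generators $\theta^a$ include the gauge couplings. We assume the following.

- The couplings are $\lambda\sim y^2\sim g^2$. Every trilinear vertex has a heavy leg and is of order $g$ times a heavy mass.
- Light scalars have $x_k\sim g^2T^2$ and heavy ones have $x_k\gg g^2T^2$. Fermion masses are unrestricted.
- The gauge group has at most one U(1) factor, no scalar is a singlet, and the light multiplets have distinct quantum numbers.

Let $\varphi$ be a light real field with squared mass $m^2$. Let $\Pi_1$ be its one-loop static self-energy, kept to first order in the light masses. Let $\delta Z=\partial\Pi_1/\partial p^2$, and let $\Pi_{1,h}$ be its one-loop mixing with a heavy scalar $h$. All three are taken at $p=0$. Then, at fixed heavy masses in units of $T$,

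$$m_3^2=(1-\delta Z)(m^2+\Pi_1)-\sum_h\frac{\Pi_{1,h}^2}{x_h}+\partial_\varphi^2V_2\big|_{\varphi=0}+\Pi_V+O(g^6T^2).\tag{2}$$

Here $V_2$ is written in the mass eigenbasis of the background $\varphi$. The fermion masses $m_I=\sqrt{x_I}$ are real, $\hat a_{klm}=a_{klm}+\lambda_{klm\varphi}\varphi$, and light eigenvalues are expanded as in eq. (1):

$$\begin{aligned}V_2={}&\tfrac18\lambda_{kkll}I(x_k)I(x_l)-\tfrac1{12}\hat a_{klm}^2S(x_k,x_l,x_m)+\tfrac14|\theta^a_{kl}|^2f_{SSV}(x_k,x_l)\\&+\tfrac12|y^{IJk}|^2f_{FFS}(x_I,x_J,x_k)+{\rm Re}\big[(y^{IJk})^2\big]m_Im_JS(x_I,x_J,x_k)\\&+\tfrac12|\theta^a_{IJ}|^2f_{FFV}(x_I,x_J)+\tfrac12(\theta^a_{IJ})^2m_Im_Jf_{\bar F\bar FV}(x_I,x_J).\end{aligned}\tag{3}$$

With $\Gamma=(x-y)(I_x-I_y)J_0+(x-y)^2S^\circ(x,y)$, the functions are

$$\begin{aligned}f_{SSV}&=2I_0(I_x+I_y)+I_xI_y+2(x+y)S(x,y,0)+\Gamma+2\ell(x+y)I_0,\\f_{FFS}&=I_xI_y-I_z(I_x+I_y)+(x+y-z)S(x,y,z),\\f_{FFV}&=2I_xI_y-2I_0(I_x+I_y)+(x+y)S(x,y,0)-\Gamma\\&\quad-2\ell\,[xI_x+yI_y+(x+y)I_0]+\ell^2(x+y)^2,\\f_{\bar F\bar FV}&=6S(x,y,0)-4\ell(I_x+I_y)+2\ell^2(x+y).\end{aligned}\tag{4}$$

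The term $\Pi_V$ collects the graphs in which the background couples to two gauge bosons. For each gauge factor $G$, let $C_R$ be the Casimir of $\varphi$ and $C_A$ that of the adjoint. Set $C=\sum_Gg^2C_R$. Then

$$\Pi_V=-\sum_Gg^4C_R\Big[\sum_kt_kX_S(x_k)+\sum_It_IX_F(x_I)\Big]+\Pi_{YM}.\tag{5}$$

The inner sums run over complex scalar and Weyl multiplets with Dynkin indices $t$. A real multiplet counts one half. The functions are

$$\begin{aligned}X_S&=S(x,x,0)+4I_xJ_0+4xS^\circ(x,x)+\ell\left(4xJ_0-4I_x+\tfrac23I_0\right),\\X_F&=2S(x,x,0)-4I_xJ_0-4xS^\circ(x,x)-\ell\left(4xJ_0+\tfrac23I_0\right)+2\ell^2x,\\\Pi_{YM}&=\ell T^2\Big[\sum_Gg^4C_RC_A\left(\tfrac{25}{24}L_b+\tfrac{11}2\mathcal L+\tfrac{23}{18}\right)-C^2\left(\tfrac54L_b+5\mathcal L+\tfrac12\right)\Big].\end{aligned}\tag{6}$$

Equations (2)–(6) cover the MSSM with squarks, gauginos, higgsinos and the second Higgs doublet at any masses allowed by the counting above.

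#### 2.1.2 Mass terms for the Higgs and the stop

As in ref. [6], we now decouple the gauginos, the higgsinos and the second doublet, and neglect hypercharge. The light fields are the Higgs doublet $H$ and the right-handed stop $U$. The doublet $Q$ has $x=m_Q^2$. The potential is

$$\begin{aligned}V={}&\sum_{\Phi=H,U}\left[m_\Phi^2|\Phi|^2+\lambda_\Phi|\Phi|^4+\alpha_\Phi|\Phi|^2|Q|^2+\eta_\Phi|\Phi Q|^2\right]+\kappa|H|^2|U|^2\\&+x|Q|^2+(aHQU+{\rm h.c.})+\rho_1|Q|^4+\rho_2\,{\rm tr}(Q^\dagger Q)^2,\end{aligned}\tag{7}$$

where $\Phi Q$ contracts the index that the two fields share.

We keep the couplings independent, since they run differently below the gluino mass. With $h=h_t\sin\beta$, the supersymmetric values are

$$\begin{gathered}\kappa=h^2,\quad a=h\tilde A_t,\quad\lambda_H=\tfrac18g_w^2\cos^22\beta,\quad\lambda_U=\alpha_U=\tfrac16g_s^2,\quad\eta_U=h_t^2-\tfrac12g_s^2,\\\alpha_H=-\tfrac14g_w^2\cos2\beta,\quad\eta_H=h^2+\tfrac12g_w^2\cos2\beta,\quad\rho\equiv14\rho_1+10\rho_2=\tfrac34g_w^2+\tfrac43g_s^2.\end{gathered}$$

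One formula gives both masses. Let $(\Phi,\Psi,n,N)$ stand for $(H,U,2,3)$ or $(U,H,3,2)$. In quantities labelled $\Psi$, the numbers $n$ and $N$ are exchanged. Define

$$w=|a|^2/x,\quad\gamma=\kappa-w,\quad b_\Phi=\eta_\Phi+w,\quad\tau_\Phi=n\alpha_\Phi+b_\Phi,\quad\nu_\Phi=2(n+1)\lambda_\Phi,$$

$$g_H=g_w,\quad g_U=g_s,\quad C_H=\tfrac34g_w^2,\quad C_U=\tfrac43g_s^2,\quad Y_H=3h^2,\quad Y_U=0.$$

The loop functions are

$$I=I(x),\quad J=-I'(x),\quad W=(I_0-I)/x,\quad S_1=S(x,0,0),\quad S_2=S(x,x,0),\quad S_1^\circ=S^\circ(x,0).$$

We also need $S_f(x)$, the sunset with two massless fermions and one boson of squared mass $x$. A prime denotes $d/dx$. The result is

$$m_{\Phi_3}^2=(1-\delta Z_\Phi)M_\Phi^2+\Pi_s+\Pi_g+\Pi_t.\tag{8}$$

The one-loop quantities are

$$\begin{aligned}M_\Phi^2&=m_\Phi^2+(\nu_\Phi+N\gamma+Y_\Phi+3C_\Phi)I_0+N\tau_\Phi I,\\\delta Z_\Phi&=\ell(Y_\Phi L_f-3C_\Phi L_b)+Nwx\,z_Q,\qquad z_Q=\frac T{12\pi}\sum_{\omega\in2\pi T\mathbb Z}\big(\sqrt{\omega^2+x}+|\omega|\big)^{-3}.\end{aligned}\tag{9}$$

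Writing

$$c_\Phi=m_\Phi^2+(\nu_\Phi+N\kappa+Y_\Phi)I_0+N(\tau_\Phi-w)I,\qquad c_Q=(\tau_H+\tau_U-2w)I_0+\rho I,$$

the scalar contribution is

$$\begin{aligned}\Pi_s={}&-(\nu_\Phi c_\Phi+N\gamma c_\Psi)J_0-N\tau_\Phi c_QJ-NwW(c_\Psi-c_Q)\\&+Nwx\left[(\alpha_\Psi+N\eta_\Psi)W^2+(\nu_\Phi+n\gamma)S_1^\circ-\tau_\Phi S_1'\right]\\&-(2\lambda_\Phi\nu_\Phi+N\gamma^2)S_0+Nw\left[2(\alpha_\Phi+nb_\Phi-\gamma)-(n+1)w\right]S_1\\&-N(n\alpha_\Phi^2+2\alpha_\Phi b_\Phi+nb_\Phi^2)S_2.\end{aligned}\tag{10}$$

The gauge contribution is

$$\begin{aligned}\Pi_g={}&(\nu_\Phi C_\Phi+N\gamma C_\Psi)F_0+N\tau_\Phi(C_H+C_U)F_1+NwC_\Phi F_2\\&-g_\Phi^2C_\Phi\left[\tfrac12X_S(0)+\tfrac N2X_S(x)+6X_F(0)\right]+\Pi_{YM},\end{aligned}\tag{11}$$

where

$$\begin{aligned}F_0&=2S_0+I_0(2\ell-3J_0),\\F_1&=2(xS_2)'+2\ell I_0-(2I_0+I)J,\\F_2&=(2I_0+I-xJ_0)W+2S_1-4S_2+xS_1^\circ-2\ell I_0.\end{aligned}$$

The remaining top-quark contribution is

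$$\begin{aligned}\Pi_t={}&-(\nu_\Phi Y_\Phi+N\gamma Y_\Psi)S_f(0)-NwY_\Psi S_f(x)\\&+\delta_{\Phi H}\,\ell T^2h^2\Big[g_s^2\left(2L_f-2+\tfrac83\ln2\right)+\tfrac3{16}g_w^2(3L_f-1-2\ln2)+\tfrac38h^2(3L_f-4\ln2)\Big].\end{aligned}\tag{12}$$

A right-handed sbottom $D$ of squared mass $x_D$ is easily included. It couples through the colour D-term and a radiatively induced term $\alpha_D|U|^2|D|^2$. It adds to $m_{U_3}^2$ the amount

$$3\alpha_DI(x_D)-\tfrac23g_s^4\,[X_S(x_D)+S(x_D,x_D,0)].$$

### 2.2 Second stage

Since $Q$ has already been removed, only the temporal gauge fields $A_0$ and $C_0$ remain to be integrated out. This step is the standard one [2, 4]. At the present order $Q$ enters it only through the one-loop Debye masses, which are given in ref. [7]. The 3D couplings are needed only to one loop, and we do not rederive them.

## 3 Results

The dependence of eq. (8) on $\mu_3$ is $\ell T^2f_\Phi\mathcal L$, with

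$$\begin{aligned}f_H&=\tfrac{81}{16}g_w^4+9\lambda_Hg_w^2-12\lambda_H^2-3\gamma^2+8g_s^2\gamma,\\f_U&=\tfrac{112}9g_s^4+\tfrac{64}3\lambda_Ug_s^2-16\lambda_U^2-2\gamma^2+3g_w^2\gamma.\end{aligned}\tag{13}$$

Removing $A_0$ and $C_0$ changes the first coefficients to $51/16$ and $8$. These are then the known 3D beta functions [4], with the mixing entering through $\gamma=\kappa-w$. The other two-loop terms of eq. (8) are the constants that fix $\Lambda_{H_3}$ and $\Lambda_{U_3}$. They are now determined for every $m_Q\gg gT$. For $m_Q\sim gT$ the treatment of ref. [6] applies.

The result passes several further checks.

1. Setting $w=\alpha_\Phi=\eta_U=\lambda_\Phi=\rho=0$ and switching off the gauge and Yukawa couplings leaves the two-loop Higgs terms $-6\kappa^2I_0J_0-3\eta_H^2I_0J-3\kappa^2S_0-6\eta_H^2S_2$. These are the terms found in ref. [7].
2. Without squarks we recover the Standard Model result [2]. The $C_RC_A$ coefficient is an input taken from there; all other terms are independent.
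3. At $T=0$, with $L=\ln(\mu^2/x)$, one finds $X_S=-\ell^2x(3L^2-4L+7)$ and $X_F=-\ell^2x(12L+2)$, in agreement with ref. [19].
4. The sum of the coefficients of $S_0$, $S_1$ and $S_2$ does not depend on $w$. Mixing therefore produces no 3D logarithm when both stops are light, as found in ref. [6].

We next consider $m_Q\gg T$. At leading power, eq. (8) becomes the formula for the theory without $Q$, with $\kappa$ replaced by $\gamma$ and with the threshold corrections listed in appendix C. The first correction is

$$\Delta m_{\Phi_3}^2=\frac{N|a|^2T^2}{12m_Q^4}\left[\frac{T^2}{12}B_\Phi-M_H^2-M_U^2\right]+O\!\left(\frac{g^4T^6}{m_Q^4}\right),\tag{14}$$

$$B_\Phi=2(n+1)(\alpha_\Phi+\eta_\Phi)+(N+1)(\alpha_\Psi+\eta_\Psi)-\nu_\Phi-(n+2)\gamma+3(C_H+C_U)-\tfrac14Y_\Psi.\tag{15}$$

For supersymmetric squark couplings,

$$\begin{aligned}B_H&=\tfrac83g_s^2+6h^2+4h_t^2-4\gamma-6\lambda_H+\tfrac34g_w^2(3+2\cos2\beta),\\B_U&=8h_t^2+\tfrac94h^2-5\gamma+\tfrac34g_w^2(3+\cos2\beta).\end{aligned}\tag{16}$$

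Without mixing, the thermal effects of $Q$ at this order are Boltzmann suppressed, as in ref. [7]. With mixing, $Q$ can be exchanged virtually between light thermal particles, and its effect falls only as $1/m_Q^2$ at fixed $\tilde A_t/m_Q$. Both $B_H$ and $B_U$ are positive for MSSM couplings. Near the triple point, where $M_H^2$ and $M_U^2$ are small, this term therefore raises both mass parameters.

As an illustration, take $h^2=h_t^2=0.9$, $g_s^2=1.2$, $|\tilde A_t|^2=0.4\,m_Q^2$ and $m_Q=10T$, and neglect $g_w$, $\lambda_H$ and $M_\Phi^2$. Then $B_H\simeq10$ and $\Delta m_{H_3}^2\simeq8\times10^{-4}T^2$. The one-loop thermal contribution of $Q$ is

$$3\tau_H\,\frac{m_QT}{2\pi^2}K_1(m_Q/T)\simeq4\times10^{-5}\,T^2.$$

The two-loop term is thus about twenty times larger than the one-loop term. It is still only about a per mille of the thermal mass, so the decoupled theory is accurate for $m_Q\sim1$ TeV even with large mixing. For $m_Q$ of a few $T$ the expansion in $1/m_Q$ is not adequate, and eq. (8) should be used in full.

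## 4 Conclusions

Equation (2) gives the $O(g^4)$ scalar mass parameters of the 3D theory with the exact dependence on heavy scalar and fermion masses. Equation (8) is its explicit form for the Higgs and the light stop. It replaces both the high-temperature expansion and the large-$m_Q$ estimate of ref. [6], and it holds for mixing of order $m_Q$. We have not performed a new numerical scan of the $m_h$–$m_{\tilde t}$ plane. The contributions of heavy gauginos and higgsinos are contained in eqs. (2)–(6) but have not been written out in components.

## A One-loop and sunset sum-integrals

We use $D=d+1=4-2\epsilon$, and a superscript $B$ marks unrenormalized quantities. Minimal subtraction is defined by

$$I^B=I-\frac{\ell x}\epsilon,\qquad S^B=S+\frac\ell\epsilon\sum_iI^B(x_i)+\frac{\ell^2}2\left(\frac1{\epsilon^2}-\frac1\epsilon\right)\sum_ix_i,\tag{A.1}$$

and by the derivatives of these relations.

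For a line of frequency $\omega$, let $E=\sqrt{\omega^2+x}$. Let $e=E-|\omega|-x/(2|\omega|)$ for $\omega\ne0$, and $e=\sqrt x$ for $\omega=0$. The tadpole is

$$I(x)=I(0)-\ell L_sx+\hat I(x),\qquad\hat I(x)=-\frac T{4\pi}\sum_\omega e.$$

Here $(I(0),L_s)=(T^2/12,L_b)$ for bosons and $(-T^2/24,L_f)$ for fermions. To first order in $\epsilon$ and at $\mu_3=\mu$,

$$I_0^B=\tfrac1{12}T^2[1-\epsilon(4\mathcal L+L_b)],\qquad I^B_{\rm ferm}(0)=\left(-\tfrac12+\epsilon\ln2\right)I_0^B.$$

Real-time representations and high-temperature series for the sunset are known [7, 20]. We need mass derivatives at zero mass, for which a subtracted Matsubara sum is more convenient.

The sunset is $T^2$ times a sum over $\omega_1+\omega_2+\omega_3=0$ of $d$-dimensional vacuum sunsets, each equal to

$$\ell\left[\frac1{4\epsilon}+\frac12+\ln\frac\mu{E_1+E_2+E_3}\right]+O(\epsilon).$$

The massless sum-integrals are known for any statistics [21]. With $J_i^B=\ell(1/\epsilon+L_i+\dots)$ the massless bubble of line $i$, and $L_i=L_b$ or $L_f$,

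$$S^B(0,0,0)=0,\qquad-\partial_{x_1}S^B(0,0,0)=\frac{J_2^BJ_3^B-J_1^BJ_2^B-J_1^BJ_3^B}{(d-2)(d-5)}.$$

Subtracting the second of these according to eq. (A.1) gives

$$s_i=\ell^2\left[\tfrac12L_i^2+L_i+\tfrac32-\tfrac12(L_i-L_j)(L_i-L_k)\right],\tag{A.2}$$

where $j,k$ are the other two lines.

From each term of the massive sum we remove three pieces: its massless value, its hard term linear in the $x_i$, and the corresponding term of $\sum_iJ^B_{i+1}\hat I(x_i)$, with indices taken cyclically. We add these back in summed form and apply eq. (A.1). The result is

$$S=\Theta+\sum_i\left[\ell L_{i+1}\hat I(x_i)-s_ix_i\right]+\ell T^2{\sum_\omega}'R,\tag{A.3}$$

$$R=-\ln\frac{E_1+E_2+E_3}\Omega+\sum_i\left[x_i\,\sigma(\Omega-|\omega_i|,\omega_i)+\frac{e_i}{2|\omega_{i+1}|}\right].\tag{A.4}$$

Here $\Omega=\sum_i|\omega_i|$. The prime omits $\Omega=0$, and the last term of eq. (A.4) is omitted when $\omega_{i+1}=0$. The function $\sigma$ is

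$$\sigma(E,\omega)=\frac1{2|\omega|(E+|\omega|)}\quad(\omega\ne0),\qquad\sigma(E,0)=-\frac1{2E^2},\qquad\sigma(0,0)=0.$$

The value at $\omega=0$ comes from the part of $-\ln(E+m)$ that is even in $m$. The odd part belongs to the 3D theory.

The term $\Theta$ contains the sector $\Omega=0$ and the counterterm $-(\ell/\epsilon)\sum_iI^B_i(0)$:

$$\Theta=S_0+\ell T^2\Big(\frac12+\ln\frac{\mu_3}{\sum_i\sqrt{x_i}}\Big)\ \ \text{(three bosons)},\qquad\Theta=-\frac{\ell T^2}6\ln2\ \ \text{(two fermions)}.$$

If all three bosons are light, the hard part of the sector $\Omega=0$ is scaleless. The remaining pole is cancelled by the 3D mass counterterm, and only $S_0$ survives.

The sum in eq. (A.3) converges absolutely for all masses. In units $2\pi T=1$ we have $E_i-|\omega_i|=O((1+|\omega_i|)^{-1})$ and $e_i=O((1+|\omega_i|)^{-3})$. Expanding the logarithm gives

$$R=\sum_ie_i\left(\frac1{2|\omega_{i+1}|}-\frac1\Omega\right)+O\Big(\sum_i\frac1{(1+|\omega_i|)^2\,\Omega^2}\Big).$$

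The remainder is summable. Since $0\le\Omega-2|\omega_{i+1}|\le2|\omega_i|$, the sum of the bracket at fixed $\omega_i$ grows only logarithmically in $\omega_i$, and $e_i$ then ensures convergence.

In $d$ dimensions the same subtractions remove the same asymptotic terms, and the estimates change only by powers $\Omega^{O(\epsilon)}$. The limit $\epsilon\to0$ may therefore be taken term by term, as may derivatives with respect to heavy masses.

The hard derivative on a light third line is

$$S^\circ(x_1,x_2)=s_3+\ell T^2\sum_\omega\left[\sigma(E_1+E_2,\omega_3)-\sigma(|\omega_1|+|\omega_2|,\omega_3)\right].\tag{A.5}$$

## B Two-loop contributions

### B.1 General theory

At zero momentum the one-particle-irreducible self-energy is the second derivative of the effective potential. The only further graph that is irreducible with respect to the light fields has one heavy propagator between two one-loop mixings. There are no heavy tadpoles, because there are no singlets. Normalizing the kinetic term then gives eq. (2).

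The vector masses are $O(\varphi^2)$. The potential is therefore needed only with massless vectors, which is $V_2$, and to first order in the vector masses. The latter term, together with the scalar–vector–vector sunset, is $\Pi_V$.

The group factors in eq. (3) are those of the vacuum potential [16]. We redo the momentum algebra using only steps that remain valid at finite temperature.

Let the two matter lines have denominators $A=P^2+x$ and $B=P'^2+y$, with $P'=P+K$. Integrals odd in $P$ and integrals without a propagator vanish. Hence $\int_PB/A=(K^2-x+y)I_x$, and

$$\int_{P,K}\frac{(P'^2-P^2)^2}{ABK^4}=(I_x+I_y)I_0+\Gamma.\tag{B.1}$$

The numerators of the exchange graphs, over $AB$ times the exchanged boson's denominator, are as follows.

| Graph | Numerator |
|---|---|
| $SSV$ | $K^2-2P^2-2P'^2+(P'^2-P^2)^2/K^2$ |
| $FFV$ | $(3-D)(P^2+P'^2)+(D-2)K^2-(P'^2-P^2)^2/K^2$ |
| $\bar F\bar FV$ | $2(D-1)$ |
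| $FFS$ | $K^2-P^2-P'^2$ |

The seagull graph adds $(D-1)I_0(I_x+I_y)$ to the first entry.

A vector mass insertion gives $-g^2C_R\int_K\Pi_{\mu\mu}/K^4$. In terms of the bubble $\mathcal B(K)$, the trace $\Pi_{\mu\mu}/(g^2t)$ equals

- $2(D-2)I_x+(K^2+4x)\mathcal B$ for a complex scalar;
- $(D-2)(K^2\mathcal B-2I_x)-4x\mathcal B$ for a Weyl fermion.

Cancelling numerators against denominators gives $f_{FFS}$ directly. It also gives, with all quantities unrenormalized,

$$\begin{aligned}f_{SSV}&=(D-2)I_0(I_x+I_y)+I_xI_y+2(x+y)S+\Gamma,\\f_{FFV}&=(D-2)[I_xI_y-I_0(I_x+I_y)]+(D-3)(x+y)S-\Gamma,\\f_{\bar F\bar FV}&=2(D-1)S,\\X_S&=2(D-2)I_xJ_0+S+4xS^\circ,\\X_F&=(D-2)(S-2I_xJ_0)-4xS^\circ.\end{aligned}\tag{B.2}$$

A counterterm on a scalar or fermion line is a pure pole times a one-loop function. A counterterm on a vector line carries in addition the trace $D-1$ of the transverse projector. For the five functions in eq. (B.2), the vector counterterm is

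$$-\frac\ell\epsilon(D-1)I_0\times\left\{0,\ x+y,\ 2,\ \tfrac13,\ \tfrac23\right\}.$$

We insert eq. (A.1) and keep the finite terms produced by the factors of $\epsilon$. This gives eq. (4) and the first two lines of eq. (6).

The scalar–vector–vector sunset has group factor $-\frac12(4C^2-\sum_Gg^4C_RC_A)$ and integral

$$\int_{K,K'}\frac{D-2+(K\cdot K')^2/(K^2K'^2)}{K^2K'^2(K+K')^2}=\left(D-\tfrac32\right)S^B(0,0,0)=0.$$

Its three counterterms add up to $-(\ell/\epsilon)[3+\frac32(D-1)]I_0^B$, whose finite part is $\frac52S_0+3\ell I_0$. This gives the $C^2$ term of $\Pi_{YM}$.

All remaining graphs are massless and proportional to $C_RC_A$. Their coefficient is fixed by the known SU(2)+Higgs result [2], in which the $g_w^4$ term of $m_3^2$ is

$$\ell T^2g_w^4\left(\tfrac{17}{16}L_b+\tfrac{81}{16}\mathcal L+\tfrac{167}{96}\right).$$

### B.2 Scalar graphs with mixing

Let $G_0=1/P^2$ and $G=1/(P^2+x)$, so that $xG_0G=G_0-G$. The scalar part of the one-loop self-energy is

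$$\int\left[\nu_\Phi G_0+N\kappa G_0+N(\tau_\Phi-w)G-NwxG_0G\right].$$

*Self-energy insertions.* The insertions on the three kinds of line are

$$\Sigma_\Phi=c_\Phi-Nwx\mathcal B_{x0},\qquad\Sigma_\Psi=c_\Psi-nwx\mathcal B_{x0},\qquad\Sigma_Q=c_Q-wx\mathcal B_{00}.$$

The $c$'s include the light masses and the top tadpole. After partial fractions, these insertions contribute

$$-\int\left[G_0^2(\nu_\Phi\Sigma_\Phi+N\gamma\Sigma_\Psi)+N\tau_\Phi G^2\Sigma_Q+\frac{Nw}x(G_0-G)(\Sigma_\Psi-\Sigma_Q)\right].\tag{B.3}$$

The integrals are

$$\textstyle\int G_0^2\mathcal B_{x0}=S_1^\circ,\quad\int G_0\mathcal B_{x0}=\int G\mathcal B_{00}=S_1,\quad\int G\mathcal B_{x0}=S_2,\quad\int G^2\mathcal B_{00}=-S_1',\quad\int G_0\mathcal B_{00}=S_0.$$

*Sunsets with two quartic vertices.* These give

$$-(2\lambda_\Phi\nu_\Phi+N\kappa^2)S_0-N(n\alpha_\Phi^2+2\alpha_\Phi\eta_\Phi+n\eta_\Phi^2)S_2.\tag{B.4}$$

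*Interference terms.* Exchange of $Q$ has the index structure of $\kappa$ and shifts it by $-|a|^2G$. Exchange of $\Psi$ has the structure of $\eta_\Phi$ and shifts it by $-|a|^2G_0$. The squares of these shifts are already in eq. (B.3). The cross terms are

$$2N\kappa w(S_0-S_1)+2Nw(\alpha_\Phi+n\eta_\Phi)(S_1-S_2).\tag{B.5}$$

*Two mixed bubbles joined by a quartic vertex.* These give

$$Nwx(\alpha_\Psi+N\eta_\Psi)W^2.\tag{B.6}$$

The only other topology contains a triangle of trilinear vertices. It vanishes, because every propagator must join an $a$ vertex to an $a^*$ vertex. The sum of eqs. (B.3)–(B.6) is eq. (10).

### B.3 Gauge and top-quark graphs

To first order in $|\Phi|^2$, the spectrum changes as follows.

- The squared masses of the $\Phi$ multiplet shift by a total of $\nu_\Phi|\Phi|^2$.
- Each of the $N$ light $\Psi$ states acquires $\gamma|\Phi|^2$.
- For each of these, the $n$ heavy states shift by a total of $\tau_\Phi|\Phi|^2$.
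- One heavy state mixes with $\Psi$, with $\sin^2\vartheta=w|\Phi|^2/x$.

A mass shift contributes the Casimir times $\frac12\frac d{dx}f_{SSV}(x,x)$. This derivative is $F_0$ for a light state and $F_1$ for a heavy one.

The SU($N$) generators commute with the mixing. The SU($n$) generators act only on the $Q$ component, so the rotation adds

$$NC_\Phi\sin^2\vartheta\,[f_{SSV}(x,0)-f_{SSV}(x,x)]=NwC_\Phi F_2|\Phi|^2.$$

The Dynkin indices are $\frac12$ for $\Phi$, $\frac N2$ for $Q$, and a total of $6$ for the Standard Model fermions. This gives eq. (11).

The top loop on a Higgs line is $Y_H[I_0+P^2\mathcal B_f(P)]$. Its constant part is already in $c_H$. Inserting the rest in eq. (B.3) gives the first line of eq. (12).

For the second line we expand in $m_t^2=h^2|H|^2$. At zero mass,

$$u\equiv\partial_xf_{FFV}=\ell I_0(3L_f-1-2\ln2),\quad f_{\bar F\bar FV}=\ell I_0(4-12\ln2),\quad\partial_xf_{FFS}=\ell I_0\left(\tfrac32L_f-2\ln2\right).$$

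The gluon, SU(2) and Higgs exchanges contribute $4g_s^2h^2(2u-f_{\bar F\bar FV})$, $\frac94g_w^2h^2u$ and $9h^4\partial_xf_{FFS}$, respectively.

## C Large $m_Q$ and zero-temperature thresholds

For $x\gg T^2$ the thermal part of a heavy line is exponentially small. Each light line carries a momentum of order either $m_Q$ or $T$, and we expand in each region.

If only one line is soft, its momentum enters through powers of $P^2$, and all but the first terms are scaleless. The vacuum bubbles needed are

$$\mathcal B_{x0}=\ell\left(L+1-\frac{P^2}{2x}+\dots\right),\qquad\mathcal B_{xx}=\ell\left(L-\frac{P^2}{6x}+\dots\right).$$

When the undotted light line of $S_1^\circ$ is the soft one, the remaining loop is $\int G_0^2G=-\ell(L+1)/x$. If two lines are soft, the heavy propagator is expanded in $1/x$.

We find $I\simeq-\ell x(L+1)$, $J\simeq\ell L$ and $z_Q\simeq\ell/(2x)+I_0/x^2$. Up to $T$-independent terms and higher powers of $1/x$,

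$$\begin{gathered}S_1\simeq2\ell(L+1)I_0+\frac{I_0^2}x,\qquad S_f(x)\simeq-\ell(L+1)I_0+\frac{I_0^2}{4x},\qquad S_2\simeq\ell LI_0,\\S^\circ(x,x)\simeq\ell LJ_0-\frac{\ell I_0}{6x},\qquad S_1^\circ\simeq WJ_0-\ell\left(L+\tfrac32\right)\frac{I_0}x-\frac{I_0^2}{x^2}.\end{gathered}\tag{C.1}$$

Substitute these in eq. (8), using $c_\Phi=M_\Phi^2+NwxW-3C_\Phi I_0$. The terms proportional to $J_0$ assemble into those of the theory without $Q$. The $T$-independent terms redefine $m_\Phi^2$. The terms linear in $I_0$ are absorbed by

$$\begin{aligned}\delta g_\Phi^2&=-\tfrac N6\ell g_\Phi^4L,\qquad\delta h^2=-\tfrac32\ell wh^2,\\\delta\lambda_\Phi&=N\ell\left[-\tfrac L2(n\alpha_\Phi^2+2\alpha_\Phi b_\Phi+b_\Phi^2)+w(\alpha_\Phi+b_\Phi-\kappa)(L+1)-w\lambda_\Phi\right],\\\delta\gamma&=\ell\Big\{-L\tau_H\tau_U-\tfrac52w\gamma\\&\qquad+w(L+1)\Big[\sum_\Phi\big((n+2)\alpha_\Phi+(2n+1)b_\Phi-\nu_\Phi\big)-\rho-2\gamma-12w\Big]\Big\}.\end{aligned}\tag{C.2}$$

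The first three are the zero-temperature thresholds, which follow independently from the one-loop potential and wave functions. Given them, $\delta\gamma$ can be read off either from $m_{H_3}^2$ or from $m_{U_3}^2$. The two determinations agree, which tests the group factors in eq. (10).

Finally, the terms of order $1/x$ are listed below in units of $NwI_0/x$.

| Origin | Contribution |
|---|---|
| $W(c_\Psi-c_Q)$ | $-M_\Psi^2+I_0[3C_\Psi+\tau_H+\tau_U-(n+2)w]$ |
| $W^2$ | $I_0(\alpha_\Psi+N\eta_\Psi)$ |
| $S_1^\circ,\ S_1'$ | $I_0(\tau_\Phi-\nu_\Phi-n\gamma)$ |
| $S_1$ | $I_0[2(\alpha_\Phi+nb_\Phi-\gamma)-(n+1)w]$ |
| $F_2$ | $3C_\Phi I_0$ |
| $S_f(x)$ | $-\frac14Y_\Psi I_0$ |
| $\delta Z_\Phi$ | $-M_\Phi^2$ |

Their sum gives eqs. (14) and (15).

## References

[1] V. Kuzmin, V. Rubakov, M. Shaposhnikov, Phys. Lett. B155 (1985) 36.

[2] K. Kajantie, M. Laine, K. Rummukainen, M. Shaposhnikov, hep-ph/9508379.

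[3] E. Braaten, A. Nieto, hep-ph/9501375.

[4] D. Bödeker, P. John, M. Laine, M. Schmidt, hep-ph/9612364.

[5] J. Cline, G. Moore, G. Servant, hep-ph/9902220.

[6] M. Losada, hep-ph/9905441.

[7] M. Laine, M. Losada, hep-ph/0003111.

[8] M. Laine, G. Nardini, K. Rummukainen, arXiv:1211.7344.

[9] A. Ekstedt, P. Schicho, T. Tenkanen, arXiv:2205.08815.

[10] M. Chala, arXiv:2609.33448.

[11] M. Laine, M. Meyer, G. Nardini, arXiv:1702.07479.

[12] P. Navarrete, R. Paatelainen, K. Seppänen, T. Tenkanen, arXiv:2507.07014.

[13] R. Berthiaume, D. Curtin, M. Luke, A. Rasovic, J. Roy, arXiv:2609.30366; R. Berthiaume, D. Curtin, A. Rasovic, J. Roy, arXiv:2612.41469.

[14] O. Gould, F.-S. Rassouli, P. Saffin, arXiv:2610.10692.

[15] P. Arnold, O. Espinosa, hep-ph/9212235.

[16] S. Martin, hep-ph/0111209.

[17] M. Carena, G. Nardini, M. Quirós, C. Wagner, arXiv:0809.3760.

[18] T. Cohen, D. Morrissey, A. Pierce, arXiv:1203.2924; D. Curtin, P. Jaiswal, P. Meade, arXiv:1203.2932; A. Katz, M. Perelstein, M. Ramsey-Musolf, P. Winslow, arXiv:1509.02934.

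[19] M. Farina, D. Pappadopulo, A. Strumia, arXiv:1303.7244.

[20] A. Ekstedt, J. Löfgren, arXiv:2006.02179; D. van Egmond, U. Reinosa, arXiv:2006.12184.

[21] M. Nishimura, Y. Schröder, arXiv:1207.4042; A. Davydychev, P. Navarrete, Y. Schröder, arXiv:2312.17367; L. Gil, J. López Miras, A. Moreno-Sánchez, arXiv:2605.06775.
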